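\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\core}{core}
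\DeclareMathOperator{\sym}{sym}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}

\title{Primitive Ideals of Twisted Forms and\\ Module-Finite Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
Let $\cL$ be a Lie algebra which is a finite module over a finitely generated commutative algebra of characteristic zero, for instance a twisted form of a current algebra. Over an uncountable algebraically closed field, we classify the annihilators of all simple $\cL$-modules. Each is induced from a finite-dimensional ideal of a quotient of $\cL$. We also prove that $U(\cL)$ has a Noetherian prime spectrum if and only if every quotient of $\cL$ has finite-dimensional centre. For twisted forms the spectrum is always Noetherian, and the ideals of finite codimension in our list give the classification of Lau and Pianzola.
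\end{small}

\section{Introduction}

Let $R$ be a finitely generated commutative algebra over a field $k$ of characteristic $0$, and let $\cL$ be a Lie algebra over $R$ which is finitely generated as an $R$-module. The main examples are the \emph{twisted forms}, for which
\begin{equation}\label{form}
\cL\ot_RS\simeq\fg\ot_kS
\end{equation}
with $\fg$ a finite-dimensional simple Lie algebra and $S/R$ faithfully flat. For $k$ algebraically closed and $S/R$ Galois, Lau and Pianzola \cite{LP} classified the finite-dimensional simple modules of such forms. These modules are determined by their annihilators, so their theorem lists the primitive ideals of finite codimension in the enveloping algebra $U(\cL)$ over $k$.

We remove both the restriction on the codimension and the hypothesis (\ref{form}). There are three results.
\medskip

(1) After scalars are extended to its extended centroid, every prime ideal of $U(\cL)$ is induced from a finite-dimensional ideal of a quotient of $\cL$ (Theorem \ref{control}).
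\medskip

(2) Semiprime ideals of $U(\cL)$ satisfy the ascending chain condition if and only if every quotient of $\cL$ has finite-dimensional centre (Theorem \ref{noetherian}). All twisted forms have this property.
\medskip

(3) For $k$ algebraically closed, we classify the rational ideals of $U(\cL)$. If $k$ is also uncountable, these are exactly the annihilators of the simple $\cL$-modules (Theorem \ref{classification}).
\medskip

To illustrate (3), let $\cL$ be a twisted form over $k=\mathbb{C}$, and let $\mathbf{G}$ be the adjoint group of $\fg$. By Theorem \ref{forms}, a primitive ideal of $U(\cL)$ amounts to an ideal $J\subseteq R$, none of whose associated primes is maximal, together with a finitely supported function $\chi$ on $\Max(R)$. Its value at $\fm$ is, for some $e\geq1$,
$$\begin{array}{ll}
\hbox{a primitive ideal of }U(\fg\ot R/\fm^e)&\hbox{if }J\not\subseteq\fm,\\[2pt]
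\hbox{a }\mathbf{G}(R/\fm^e)\hbox{-orbit in }(\fg\ot J/\fm^eJ)^*&\hbox{if }J\subseteq\fm.
\end{array}$$
The modules of \cite{LP} occur when $J=R$ and each $\chi(\fm)$ annihilates a finite-dimensional simple $\fg$-module. When $J\neq R$, the corresponding modules factor through no finite-dimensional quotient of $\cL$.

The proof of (1) starts from a relation in a prime quotient $A$ of $U(\cL)$. Suitable adjoint operators isolate the leading term of the relation and act on its tensor factors independently. This allows us to insert arbitrary elements of $A$ between the factors, and a lemma of Martindale then forces the leading term to vanish. The argument survives passage to ultraproducts, which gives (2). For (3), we combine (1) with the theory of generic primitive ideals due to M{\oe}glin and Rentschler, and we construct a simple module for each datum.

The classification in \cite{LP} was extended to twisted current algebras by Lau \cite{La1}, and equivariant map algebras were treated in \cite{NSS}. Both papers concern finite-dimensional modules. Weight modules with finite multiplicities over untwisted current algebras are studied in \cite{BLL,La2}. The closest work on two-sided ideals concerns loop algebras. Biswal and Sierra \cite{BS} proved that the proper quotients of their enveloping algebras have polynomial growth. Petukhov and Sierra \cite{PS} found a countable cofinal family of nonzero ideals in $U(\fg[t^{\pm1}])$, and showed that this algebra fails the ascending chain condition on all two-sided ideals. Thus the word ``semiprime'' cannot be deleted from (2). They also described the Poisson primitive ideals of the symmetric algebra of $\fg[t^{\pm1}]$, and a chain condition for its radical Poisson ideals was proved in \cite{LS}. We know of no earlier proof of the associative statements (1)--(3), even for loop algebras.

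Several of our tools have precedents. Vandermonde operators like those of Lemma \ref{operator} were constructed for Lie algebras of vector fields by Feigin, Kanel-Belov, and Khoroshkin \cite{FKK}, and were applied to ideals for the Witt algebra by Petukhov \cite{Pe}. Martindale quotients and linear identities were used for enveloping rings in \cite{Pa,BP}. The form of (1) is modelled on Roseblade's control theorem for polycyclic group algebras \cite{Ro}.

We classify infinite-dimensional simple modules up to annihilator, not up to isomorphism. As input we take the primitive ideals of finite-dimensional Lie algebras, for which see \cite{Di,Du}.

\bigskip

\noindent{\bf Notation:} The letters $k$, $R$, and $\cL$ keep the meaning of the first paragraph. Unadorned tensor products are over $k$, and $X_\Lambda=X\ot\Lambda$ for a commutative $k$-algebra $\Lambda$. An \emph{ideal} of $\cL$ is a $k$-ideal, and an \emph{$R$-ideal} is an ideal which is also an $R$-submodule. Ideals of associative algebras are two-sided.

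\section{Module-finite Lie algebras and their prime ideals}

In this section, $k$ is any field of characteristic $0$. Let $N$ be an ideal of $\cL$, and lift an ordered basis of $\cL/N$ to elements $y_j\in\cL$. By the PBW theorem, the ordered monomials $y^\nu$ form a basis of $U(\cL)$ as a left $U(N)$-module. If $Q$ is an $\ad\cL$-stable ideal of $U(N)$, then
\begin{equation}\label{pbw}
QU(\cL)=\bigoplus_\nu Qy^\nu
\end{equation}
is an ideal of $U(\cL)$ which meets $U(N)$ in $Q$.

For an ideal $K$ of $\cL$, put
$$Z(K)=\{y\in\cL\ |\ [\cL,y]\subseteq K\}.$$
Then $Z(K)/K$ is the centre of $\cL/K$. Since $[x,ry]=[rx,y]$, the ideal $Z(K)$ is an $R$-ideal, even if $K$ is not.

The \emph{saturation} of an $R$-ideal $Z$ is the submodule $N\supseteq Z$ for which $N/Z$ is the largest $R$-submodule of $\cL/Z$ of finite dimension over $k$. It exists because $\cL$ is a Noetherian module, and it is an ideal because each $\ad x$ is $R$-linear. We write $N(K)$ for the saturation of $Z(K)$.

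\begin{lemma}\label{parameter}
Let $N$ be the saturation of an $R$-ideal $Z$. There is an $r\in R$ such that $rN\subseteq Z$ and $\cL/N$ is a torsion-free $k[t]$-module, where $t$ acts as $r$.
\end{lemma}
\proof The ideal $\fa=\Ann_R(N/Z)$ has finite codimension, while the associated primes $\fq_1,\ldots,\fq_s$ of $\cL/N$ have infinite codimension. So $\fa$ has nonzero image in each domain $R/\fq_i$. If this image consisted of elements algebraic over $k$, it would contain a unit, and $R/\fq_i$ would be algebraic and hence finite-dimensional. The elements of $\fa$ which are algebraic modulo $\fq_i$ therefore form a proper subspace. Choose $r\in\fa$ outside these $s$ subspaces. For $0\neq f\in k[t]$, the element $f(r)$ lies in no $\fq_i$, so it acts injectively on $\cL/N$.\qed

We recall some facts about prime rings; see \cite[\S1]{Lo}. The \emph{extended centroid} of a prime algebra is the field of equivalence classes of bimodule maps from its nonzero ideals into the algebra. A prime ideal is \emph{rational} if the extended centroid of the quotient is the ground field. If $P\subset U(\cL)$ is prime and $C$ is the extended centroid of $U(\cL)/P$, the central closure $A=(U(\cL)/P)C$ is prime with extended centroid $C$. The kernel of the natural surjection
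\begin{equation}\label{closure}
\pi:\ U(\cL_C)=U(\cL)\ot C\longrightarrow A
\end{equation}
is thus a rational ideal over $C$, and it meets $U(\cL)$ in $P$.

\begin{lemma}[Martindale]\label{martindale}
Let $A$ be a prime algebra with extended centroid $k$, and let $p_{ij}\in A$. If $\sum_jp_{0j}a_1p_{1j}\cdots a_np_{nj}=0$ for all $a_1,\ldots,a_n\in A$, then $\sum_jp_{0j}\ot\cdots\ot p_{nj}=0$.
\end{lemma}
\proof The case $n=1$ is due to Martindale \cite{Ma}; see also \cite[Ch.~7]{Br}. In general, expand the last tensor factor in a basis of $A$, apply the case $n=1$ to the variable $a_n$, and use induction.\qed

Let $E\subseteq\End_R(\cL)$ be the span of all products $\ad x_1\cdots\ad x_m$ with $m\geq1$. It is an $R$-submodule of a Noetherian module, so it is spanned by the products with $m\leq c$, for some $c\geq1$. We fix $c$, and use the same $c$ for all scalar extensions of $\cL$. Define symmetric polynomials
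$$\delta_n=(t_1\cdots t_n)^c\prod_{i<j}(t_i-t_j)^{2c^2}.$$
Once an element $r\in R$ is given, $t_i$ will act on $\cL^{\ot n}$ as multiplication by $r$ in the $i$th factor. We write $\mu:\cL^{\ot n}\to U(\cL)$ for the multiplication map, which commutes with the adjoint action, and $\sym=\sum_{\sigma\in S_n}\sigma$ for the symmetrizer.

\begin{lemma}\label{operator}
Let $r\in R$ and $T_1,\ldots,T_n\in E$, with $n\geq1$. There is an element $\theta\in U(r\cL)$ which acts as zero on $\cL^{\ot p}$ for $0\leq p<n$, and acts on $\cL^{\ot n}$ as
$$\delta_n\sum_{\sigma\in S_n}T_{\sigma(1)}\ot\cdots\ot T_{\sigma(n)}.$$
\end{lemma}
\proof By linearity, we may assume that $T_i=\ad x_{i1}\cdots\ad x_{ic_i}$ with $1\leq c_i\leq c$. Introduce variables $t_{ia}$ for $1\leq i\leq n$ and $1\leq a\leq c_i$, and consider
$$\prod_{i,a}t_{ia}\ \prod_{i<j}\prod_{a,b}(t_{ia}-t_{jb}).$$
The substitution $t_{ia}\mapsto t_i$ takes this polynomial to a divisor of $\delta_n$. It therefore has a multiple $\Phi$ which is taken to $\delta_n$ itself. Let $\theta$ be obtained from $\Phi$ by replacing each monomial $\prod t_{ia}^{e_{ia}}$ with the product $\prod(r^{e_{ia}}x_{ia})$ in $U(\cL)$, in lexicographic order. All exponents $e_{ia}$ are positive, so $\theta\in U(r\cL)$.

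The action of $\theta$ on $\cL^{\ot p}$ is a sum over all maps $f$ from the set of pairs $(i,a)$ to $\{1,\ldots,p\}$. As the bracket is $R$-bilinear, the term indexed by $f$ is $\Phi\big((t_{f(i,a)})\big)$ times the ordered product of the operators $\ad x_{ia}$, acting in the positions $f(i,a)$. This term vanishes unless the $n$ nonempty sets $\{f(i,1),\ldots,f(i,c_i)\}$ are pairwise disjoint. For $p<n$, that is impossible. For $p=n$, it means that $f(i,a)=\tau(i)$ for a permutation $\tau$. The coefficient is then $\delta_n$, and $T_i$ acts in position $\tau(i)$.\qed

Let $\pi:U(\cL)\to A$ be a homomorphism of $k$-algebras, and let $Z$ be an $R$-ideal. We call the pair $(\pi,Z)$ \emph{separating} if the following holds for all $r\in R$ and $n\geq1$. Put $N_r=\{y\in\cL\ |\ ry\in Z\}$. Whenever a finite sum satisfies
\begin{equation}\label{relation}
\sum_\alpha\pi\big(b_\alpha\,\mu(\eta_\alpha)\big)=0,\qquad b_\alpha\in U(N_r),\quad\eta_\alpha\in\cL^{\ot n_\alpha},\quad n_\alpha\leq n,
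\end{equation}
we have
\begin{equation}\label{leading}
\sum_{n_\alpha=n}\pi(b_\alpha)\ot\delta_n\sym(\eta_\alpha)=0\quad\hbox{in }A\ot(\cL/Z)^{\ot n}.
\end{equation}

\begin{proposition}\label{key}
Let $P\subset U(\cL)$ be a rational ideal, let $\pi:U(\cL)\to A=U(\cL)/P$ be the projection, and let $Z=Z(P\cap\cL)$. Then $(\pi,Z)$ is separating.
\end{proposition}
\proof Assume (\ref{relation}). Since $[r\cL,N_r]\subseteq[\cL,Z]\subseteq P$, each $\pi(b_\alpha)$ commutes with $\pi(r\cL)$. Applying the adjoint action of the element $\theta$ of Lemma \ref{operator} gives
$$\sum_{n_\alpha=n}\pi(b_\alpha)\,\pi\mu\Big(\delta_n\sum_\sigma(T_{\sigma(1)}\ot\cdots\ot T_{\sigma(n)})\eta_\alpha\Big)=0.$$
Interchanging positions $i$ and $i+1$ changes $\mu$ by a term in which these two positions are bracketed, and such a term vanishes on multiples of $t_i-t_{i+1}$. Hence $\mu(\delta_n\sigma\zeta)=\mu(\delta_n\zeta)$ for all $\zeta\in\cL^{\ot n}$ and $\sigma\in S_n$. With $\omega_\alpha=\delta_n\sym(\eta_\alpha)$, we obtain
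\begin{equation}\label{allT}
\sum_{n_\alpha=n}\pi(b_\alpha)\,\pi\mu(T\omega_\alpha)=0\qquad\hbox{for all }T\in E^{\ot n}.
\end{equation}

Fix $x_1,\ldots,x_n\in\cL$, and put $D=\ad x_1\ot\cdots\ot\ad x_n$. For $a_1,\ldots,a_n\in U(\cL)$, define
$$\iota:\ \cL^{\ot n}\to U(\cL),\qquad y_1\ot\cdots\ot y_n\mapsto a_1y_1a_2y_2\cdots a_ny_n.$$
Move the $a_i$ to the right, using $xy=[x,y]+yx$. This expresses $\iota$ as a finite sum of maps $\zeta\mapsto\mu(T'\zeta)a'$, with $T'\in(k\,\mathrm{id}+E)^{\ot n}$ and $a'\in U(\cL)$. Each $T'D$ lies in $E^{\ot n}$, so (\ref{allT}) yields $\sum\pi(b_\alpha)\,\pi\iota(D\omega_\alpha)=0$. The $a_i$ are arbitrary and $\pi$ is surjective. By Lemma \ref{martindale},
$$\sum_{n_\alpha=n}\pi(b_\alpha)\ot\pi^{\ot n}(D\omega_\alpha)=0\quad\hbox{in }A^{\ot(n+1)}.$$
The functionals $y\mapsto\lambda(\pi[x,y])$, for $x\in\cL$ and $\lambda\in A^*$, separate the points of $\cL/Z$. Their tensor products thus separate the points of $(\cL/Z)^{\ot n}$, and (\ref{leading}) follows.\qed

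\begin{lemma}\label{generation}
If $(\pi,Z)$ is separating and $N$ is the saturation of $Z$, then $\ker\pi=\big(\ker\pi\cap U(N)\big)U(\cL)$.
\end{lemma}
\proof Choose $r$ as in Lemma \ref{parameter}, so that $N\subseteq N_r$. Let $\sum b_\nu y^\nu\in\ker\pi$, with $b_\nu\in U(N)$, and discard the terms for which $\pi(b_\nu)=0$. Suppose that some terms remain. The largest degree $n$ of a remaining monomial is then positive.

Write $y^\nu=\mu(\eta_\nu)$, where $\eta_\nu$ is the corresponding ordered tensor, and project (\ref{leading}) to $A\ot(\cL/N)^{\ot n}$. The $k[t]$-module $\cL/N$ is flat, so $(\cL/N)^{\ot n}$ is flat over $k[t_1,\ldots,t_n]$, and $\delta_n$ acts injectively on it. In characteristic $0$, the tensors $\sym(\eta_\nu)$ of degree $n$ are linearly independent in $(\cL/N)^{\ot n}$. Hence $\pi(b_\nu)=0$ for all $\nu$ of degree $n$, a contradiction.\qed

\begin{theorem}\label{control}
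Let $P\subset U(\cL)$ be a rational ideal, and put $K=P\cap\cL$. Then $\dim Z(K)/K\leq1$, the Lie algebra $N(K)/K$ is finite-dimensional, and
$$P=\big(P\cap U(N(K))\big)U(\cL).$$
An arbitrary prime ideal of $U(\cL)$, with extended centroid $C$, is the intersection with $U(\cL)$ of an ideal of this form in $U(\cL_C)$.
\end{theorem}
\proof The space $Z(K)/K$ embeds in the centre $k$ of $U(\cL)/P$, and $N(K)/Z(K)$ is finite-dimensional by definition. The formula follows from Proposition \ref{key} and Lemma \ref{generation}. For the last statement, apply the first part to the kernel of (\ref{closure}), over the ground field $C$.\qed

Our next subject is the chain condition. We will use generic freeness \cite[Thm 14.4]{Ei}: if $\Lambda$ is a Noetherian domain, a finitely generated $R_\Lambda$-module becomes free over $\Lambda$ after a single nonzero element of $\Lambda$ is inverted.

\begin{lemma}\label{centres}
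Suppose that every quotient of $\cL$ has finite-dimensional centre. If $F/k$ is a field extension and $Z$ is an $R_F$-ideal of $\cL_F$, then $\dim_FZ/[\cL_F,Z]<\infty$.
\end{lemma}
\proof Choose a finitely generated subalgebra $\Lambda\subseteq F$ such that $Z_\Lambda:=Z\cap\cL_\Lambda$ spans $Z$. We may assume that $\cL_\Lambda/Z_\Lambda$ and $Z_\Lambda/[\cL_\Lambda,Z_\Lambda]$ are free over $\Lambda$. Reduce modulo a maximal ideal of $\Lambda$, with residue field $k'$. We obtain a subquotient of $\cL_{k'}$ on which $\cL$ acts trivially, and whose dimension over $k'$ is $\dim_FZ/[\cL_F,Z]$. As an $\cL$-module, $\cL_{k'}$ is a finite direct sum of copies of $\cL$. The trivial subquotients of $\cL$ are finite-dimensional by hypothesis, so the same holds for $\cL_{k'}$.\qed

\begin{proposition}\label{limit}
Suppose that every quotient of $\cL$ has finite-dimensional centre. Let $P_1,P_2,\ldots$ be prime ideals of $U(\cL)$, let $\cU$ be an ultrafilter on the positive integers, and put
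$$P_\infty=\{u\in U(\cL)\ |\ u\in P_i\hbox{ for almost all }i\},$$
where ``almost all'' refers to $\cU$. Then $P_\infty\subseteq P_i$ for almost all $i$.
\end{proposition}
\proof Let $\pi_i:U(\cL_{C_i})\to A_i$ be the map (\ref{closure}) for $P_i$, and let $Z_i=Z(\ker\pi_i\cap\cL_{C_i})$. The ultraproduct $F=\prod C_i/\cU$ is a field, and $A=\prod A_i/\cU$ is an $F$-algebra. For a $k$-space $X$, each $x\in X_F$ has components $x^{(i)}\in X_{C_i}$, and any two choices of components agree for almost all $i$. Define
$$\pi:\ U(\cL_F)\to A,\quad u\mapsto\big(\pi_i(u^{(i)})\big)_i,$$
$$Z=\{y\in\cL_F\ |\ y^{(i)}\in Z_i\hbox{ for almost all }i\}.$$
Then $Z$ is an $R_F$-ideal, $[\cL_F,Z]\subseteq\ker\pi$, and $\ker\pi\cap U(\cL)=P_\infty$.

The pair $(\pi,Z)$ is separating over $F$. Indeed, a relation (\ref{relation}) involves finitely many elements, so its components form such a relation for $(\pi_i,Z_i)$ for almost all $i$. By Proposition \ref{key}, these components satisfy (\ref{leading}). A finite $F$-independent family in $A$ or in $\cL_F/Z$ has $C_i$-independent components in $A_i$ or in $\cL_{C_i}/Z_i$ for almost all $i$. Expanding the tensor (\ref{leading}) in such families, we see that all of its coefficients vanish in $F$.

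Let $N$ be the saturation of $Z$. Lemma \ref{generation} applies to $\pi$, and $N/[\cL_F,Z]$ is finite-dimensional by Lemma \ref{centres}. Choose a finitely generated subalgebra $\Lambda\subseteq F$ such that $Z_\Lambda:=Z\cap\cL_\Lambda$ and $N_\Lambda:=N\cap\cL_\Lambda$ span $Z$ and $N$, and put $K_\Lambda=[\cL_\Lambda,Z_\Lambda]$. We may assume that $\cL_\Lambda/N_\Lambda$ and $N_\Lambda/K_\Lambda$ are free over $\Lambda$. The latter has finite rank, so its enveloping algebra $B$ over $\Lambda$ is Noetherian.

Let the $y_j$ lift a $\Lambda$-basis of $\cL_\Lambda/N_\Lambda$. Modulo the ideal generated by $K_\Lambda$, each element of $U(\cL)_\Lambda$ has the form $\sum b_\nu y^\nu$ with $b_\nu\in B$. By Lemma \ref{generation} and (\ref{pbw}), it is killed by $\pi$ only if every $b_\nu$ is. The ideal $\ker\pi\cap U(\cL)_\Lambda$ is therefore generated by $K_\Lambda$ and finitely many further elements $q_1,\ldots,q_s$.

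Since $\Lambda$ is finitely presented, its inclusion in $F$ is induced by $k$-algebra homomorphisms $\psi_i:\Lambda\to C_i$, defined for almost all $i$. For almost all $i$, the map $\psi_i$ sends a fixed finite set of $R_\Lambda$-generators of $Z_\Lambda$ into $Z_i$, and $\pi_i\psi_i(q_j)=0$ for all $j$. For these $i$, we have $\psi_i(Z_\Lambda)\subseteq Z_i$, so $\pi_i\psi_i$ kills $K_\Lambda$ as well. It thus kills $\ker\pi\cap U(\cL)_\Lambda$, which contains $P_\infty$. As $\psi_i$ is the identity on $U(\cL)$, we conclude that $P_\infty\subseteq P_i$.\qed

\begin{theorem}\label{noetherian}
The following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] The semiprime ideals of $U(\cL)$ satisfy the ascending chain condition.
\item[{\rm(2)}] The prime ideals of $U(\cL)$ satisfy the ascending chain condition.
\item[{\rm(3)}] Every quotient of $\cL$ has finite-dimensional centre.
\end{enumerate}
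\end{theorem}
\proof Clearly (1) implies (2). If some $Z(K)/K$ is infinite-dimensional, choose subspaces $K\subsetneq K_1\subsetneq K_2\subsetneq\cdots$ of $Z(K)$. They are ideals of $\cL$, and each $U(\cL/K_j)$ is a domain. The ideals $K_jU(\cL)$ then form a strictly increasing chain of primes. Hence (2) implies (3).

Assume (3), and suppose that $I_1\subsetneq I_2\subsetneq\cdots$ are semiprime ideals. Choose primes $P_i\supseteq I_i$ with $P_i\not\supseteq I_{i+1}$, and take a nonprincipal ultrafilter. Then $P_\infty$ contains every $I_j$. By Proposition \ref{limit}, some $P_i$ contains $P_\infty$ and hence $I_{i+1}$, a contradiction.\qed

Condition (1) says that the prime spectrum is a Noetherian space. When it holds, every ideal of $U(\cL)$ has only finitely many minimal primes.

\section{Classification of primitive ideals}

From now on, $k$ is algebraically closed. We use three known results.
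\begin{enumerate}
\item[(A)] If $\fn$ is a finite-dimensional Lie algebra, the primitive and rational ideals of $U(\fn)$ coincide \cite{Mo,IS}, and each simple $\fn$-module has endomorphism ring $k$ \cite[\S2.6]{Di}.
\item[(B)] If $k$ is uncountable, every primitive ideal of an algebra of countable dimension is rational \cite[\S\S1.6--1.7]{Lo}. This applies to $U(\cL)$.
\item[(C)] Let an affine algebraic group $G$ act rationally on an algebra $H$. A proper $G$-stable ideal $Q$ is \emph{$G$-rational} if products of nonzero $G$-stable ideals of $H/Q$ are nonzero, and the only $G$-invariants in the extended centroid of $H/Q$ are the scalars. The map $\fp\mapsto\core(\fp)=\bigcap_{g\in G}g\fp$ induces a bijection from $G$-orbits of rational ideals to $G$-rational ideals \cite[Thm 1]{Lo}. For enveloping algebras, this goes back to M{\oe}glin and Rentschler \cite{MR}.
\end{enumerate}

\subsection{From ideals to orbits}

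Let $K$ be an ideal of $\cL$ with $\dim Z(K)/K\leq1$, so that $\fn_K=N(K)/K$ is finite-dimensional. Let $G_K$ be the smallest algebraic subgroup of $\Aut(\fn_K)$ whose Lie algebra contains the derivations induced by $\cL$. An ideal of $U(\fn_K)$ is $G_K$-stable if and only if it is $\cL$-stable. In particular, $\core(\fp)$ is the largest $\cL$-stable ideal contained in $\fp$.

A \emph{datum} is a pair $(K,\cO)$, where $K$ is as above and $\cO$ is the $G_K$-orbit of a primitive ideal $\fp\subset U(\fn_K)$ such that $\core(\fp)\cap\fn_K=0$. We define
$$P(K,\cO)=\hbox{the preimage in }U(\cL)\hbox{ of }\core(\fp)\,U(\cL/K).$$

\begin{proposition}\label{necessity}
Every rational ideal of $U(\cL)$ is of the form $P(K,\cO)$, and distinct data give distinct ideals.
\end{proposition}
\proof By (\ref{pbw}), the ideal $P(K,\cO)$ meets $\cL$ in $K$, and its image in $U(\cL/K)$ meets $U(\fn_K)$ in $\core(\fp)$. It thus determines $K$, and it determines $\cO$ by (A) and (C).

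Let $P$ be rational, let $K=P\cap\cL$, and let $Q$ be the image of $P\cap U(N(K))$ in $U(\fn_K)$. Then $Q\cap\fn_K=0$. By Theorem \ref{control}, $P$ is the preimage of $QU(\cL/K)$, so it suffices to show that $Q$ is $G_K$-rational. With $B=U(\fn_K)/Q$, we have
$$A:=U(\cL)/P\simeq B\ot_{U(\fn_K)}U(\cL/K).$$
If $\fb$ is a $G_K$-stable ideal of $B$, then $\fb A=A\fb\simeq\fb\ot_{U(\fn_K)}U(\cL/K)$ is an ideal of $A$. Since $A$ is prime, products of nonzero $G_K$-stable ideals of $B$ are nonzero.

Let $z$ be a $G_K$-invariant element of the extended centroid of $B$. The nonzero ideal $\fb=\{b\in B\ |\ zb\in B\}$ is $G_K$-stable. Multiplication by $z$ is a $G_K$-equivariant, and hence $\cL$-equivariant, map $f:\fb\to B$. Now $f\ot1:\fb A\to A$ is a homomorphism of right $A$-modules. It also commutes with left multiplication by each $x\in\cL/K$, because $x(b\ot u)=[x,b]\ot u+b\ot xu$. As $P$ is rational, $f\ot1$ is multiplication by a scalar. Therefore $z\in k$.\qed

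\subsection{Construction of simple modules}

To realize each datum, we need a commutative subalgebra which detects ideals.

\begin{lemma}\label{abelian}
Let $M$ be an $R$-ideal of $\cL$ which is torsion-free over $k[t]$, where $t$ acts as some $r\in R$. There are an abelian $R$-subalgebra $\fh\subseteq M$ and a functional $\varphi\in\fh^*$ such that $\varphi(Y\cap\fh)\neq0$ for every nonzero $R$-ideal $Y$ of $\cL$ contained in $M$.
\end{lemma}
\proof Call a nonzero $R$-ideal $Y$ of $\cL$ \emph{small} if
\begin{enumerate}
\item[(i)] each nonzero $R$-ideal inside $Y$ is an essential $R$-submodule of $Y$, and
\item[(ii)] $Y$ is abelian or contains no nonzero abelian $R$-ideal.
\end{enumerate}
Every nonzero $R$-ideal contains a small one. To find it, take a nonzero $R$-ideal inside it of least uniform dimension over $R$, and then pass to a nonzero abelian $R$-ideal inside that, if there is one.

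As $M$ is Noetherian, it contains a maximal direct sum $Y_1\oplus\cdots\oplus Y_s$ of small ideals, and this sum meets every nonzero $R$-ideal in $M$. Put $\fh_i=Y_i$ if $Y_i$ is abelian. Otherwise, put $\fh_i=Rx_i$ for some $0\neq x_i\in Y_i$. The $Y_i$ commute with each other, so $\fh=\bigoplus\fh_i$ is abelian.

Let $Y\subseteq\bigoplus Y_i$ be a nonzero $R$-ideal. If $Y\not\subseteq\fh$, it has a nonzero projection $Y'$ on some nonabelian $Y_i$. By (ii),
$$0\neq[Y',Y']\subseteq[Y,Y_i]\subseteq Y\cap Y_i,$$
so $Y$ meets $Rx_i$ by (i). Thus $\fh$ meets every nonzero $R$-ideal in $M$.

The field $k((t^{-1}))$ has infinite dimension over $k(t)$, and $\fh$ is a torsion-free $k[t]$-module of at most countable rank. There is therefore a $k[t]$-linear embedding $\fh\to k((t^{-1}))$ whose image meets $k[t]$ trivially. Let $\varphi$ be the coefficient of $t^{-1}$. Then $\varphi(k[t]y)\neq0$ for each $0\neq y\in\fh$, so $\varphi$ vanishes on no nonzero $R$-submodule.\qed

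\begin{proposition}\label{sufficiency}
For every datum, $P(K,\cO)$ is rational. If $k$ is uncountable, it is also primitive.
\end{proposition}
\proof Suppose first that $k$ is uncountable. Put $Z=Z(K)$ and $N=N(K)$, and choose $r$ as in Lemma \ref{parameter}. The largest $R$-submodule of $K$ is an ideal. After factoring it out, we may assume that $K$ contains no nonzero $R$-submodule. In particular, $[\cL,Z]=0$.

Let $W$ be a simple $\fn_K$-module with annihilator $\fp\in\cO$, and let $Q\subset U(N)$ be the preimage of $\core(\fp)$. Choose an $R$-ideal $M$ maximal subject to $M\cap N=0$. It commutes with $N$ and embeds in $\cL/N$, so Lemma \ref{abelian} provides $\fh\subseteq M$ and $\varphi$. Make $W$ a simple module over $N\oplus\fh$ by letting $\fh$ act through $\varphi$. The induced module $U(\cL)\ot_{U(N\oplus\fh)}W$ is nonzero and cyclic, so it has a simple quotient $V$. The space $W$ embeds in $V$ and generates it.

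Put $P=\Ann V$. The ideal $P\cap U(N)$ is $\cL$-stable and kills $W$, so it lies in $Q$. Conversely, $QV=QU(\cL)W=U(\cL)QW=0$. Thus $P\cap U(N)=Q$ and $P\cap N=K$.

We claim that $P$ contains no nonzero $R$-ideal $Y$ of $\cL$. Suppose it does. Then $Y\cap N$ is an $R$-submodule of $K$, so $Y\cap N=0$. By the maximality of $M$, the ideal $Y_1=Y\cap(M\oplus N)$ is nonzero. As $Y_1$ embeds in $\cL/N$, we have $rY_1\not\subseteq Z$. Hence $Y_2=[\cL,rY_1]$ is a nonzero $R$-ideal contained in $Y$, and
$$Y_2\subseteq[\cL,M+Z]\subseteq M.$$
Some element of $Y_2\cap\fh$ now acts on $W$ as a nonzero scalar, contradicting $YV=0$.

Applying the claim to $[\cL,Z(P\cap\cL)]$ shows that $Z(P\cap\cL)=Z$, and so $N(P\cap\cL)=N$. The ideal $P$ is rational by (B). By Theorem \ref{control}, $P=QU(\cL)=P(K,\cO)$.

For general $k$, choose an uncountable algebraically closed extension $F$. The formation of $Z(K)$ commutes with extension of scalars. So does that of $N(K)$, since $(\cL/N)_F$ is torsion-free over $F[t]$. By (A), the module $W_F$ is simple, and the largest $\cL$-stable ideal annihilating it is $Q_F$. The first part thus shows that $A_F$ is prime with extended centroid $F$, where $A=U(\cL)/P(K,\cO)$. It follows that $A$ is prime. A bimodule map from a nonzero ideal of $A$ into $A$ extends to $A_F$, so it is multiplication by an element of $F$, which must lie in $k$.\qed

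Propositions \ref{necessity} and \ref{sufficiency}, together with (B), give the classification.

\begin{theorem}\label{classification}
The map $(K,\cO)\mapsto P(K,\cO)$ is a bijection from the set of data to the set of rational ideals of $U(\cL)$. If $k$ is uncountable, these are precisely the primitive ideals of $U(\cL)$.\qed
\end{theorem}

\begin{remark}{\em
The last assertion needs its hypothesis. If $k$ is countable and $\cL$ is infinite-dimensional and abelian, then $U(\cL)$ maps onto the field $k(t)$. The kernel is primitive but not rational.
}\end{remark}

\section{Applications}

\subsection{Twisted forms}

Let $\cL$ satisfy (\ref{form}) for some faithfully flat $R$-algebra $S$. We call an ideal $J\subseteq R$ \emph{saturated} if $R/J$ has no nonzero finite-dimensional ideal. This includes $J=R$. Every ideal $I$ has finite codimension in a unique saturated ideal, which we call its saturation. The following lemma collects standard facts; its statement about ideals contains the description of maximal ideals of $\cL$ in \cite{LP}.

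\begin{lemma}\label{ideals}
The $R$-module $\cL$ is finitely generated and projective, and $I\mapsto I\cL$ is a bijection from the ideals of $R$ to the ideals of $\cL$. We have $Z(I\cL)=I\cL$ and $N(I\cL)=J\cL$, where $J$ is the saturation of $I$. For each $\fm\in\Max(R)$, there are isomorphisms $\cL/\fm^e\cL\simeq\fg\ot R/\fm^e$, compatible as $e$ varies.
\end{lemma}
\proof By faithfully flat descent, $\cL$ is projective of rank $\dim\fg$. Burnside's theorem gives $E\ot_RS=\End_S(\fg\ot S)$, so $E=\End_R(\cL)$. An ideal $K$ is stable under $E$. It thus contains $\lambda(z)x$ for all $z\in K$, $x\in\cL$, and $\lambda\in\Hom_R(\cL,R)$. The dual basis lemma then gives $K=I\cL$, where $I$ is spanned by the $\lambda(z)$. Moreover, $I=\Ann_R(\cL/I\cL)$.

The centre of $\cL/I\cL$ is killed by $E$, so it is zero. The module $J\cL/I\cL$ is finite-dimensional, and $\cL/J\cL$ embeds in a free $R/J$-module, so $N(I\cL)=J\cL$. Finally, the scheme of isomorphisms between $\fg\ot R$ and $\cL$ is a torsor under the smooth group $\Aut(\fg)$. It has a point over $R/\fm=k$, and this point lifts successively to each $R/\fm^e$.\qed

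For $J$ saturated and $\fa\subseteq R$ of finite codimension, the ideal $K=\fa J\cL$ has $\fn_K=J\cL/\fa J\cL$. Put
$$X(J,\fa)=\Prim U(J\cL/\fa J\cL)\big/G_K.$$
When $\fa'\subseteq\fa$, the group for $\fa'$ maps onto the group for $\fa$, so pullback gives an injection $X(J,\fa)\to X(J,\fa')$. Let $X_\fm(J)=\bigcup_eX(J,\fm^e)$, with the augmentation ideal as base point. A function $\fm\mapsto\chi(\fm)\in X_\fm(J)$ is \emph{finitely supported} if all but finitely many of its values are base points.

\begin{theorem}\label{forms}
Let $\cL$ be a twisted form of $\fg\ot R$, and let $\mathbf{G}$ be the adjoint group of $\fg$.
\begin{enumerate}
\item[{\rm(1)}] The semiprime ideals of $U(\cL)$ satisfy the ascending chain condition.
\item[{\rm(2)}] The rational ideals of $U(\cL)$ are in natural bijection with the pairs $(J,\chi)$, where $J\subseteq R$ is saturated and $\chi$ is a finitely supported function on $\Max(R)$ with $\chi(\fm)\in X_\fm(J)$. For uncountable $k$, these are the primitive ideals.
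\item[{\rm(3)}] The isomorphisms of Lemma \ref{ideals} identify
$$X_\fm(J)\simeq\left\{\begin{array}{ll}
\bigcup_e\Prim U(\fg\ot R/\fm^e)&\hbox{if }J\not\subseteq\fm,\\[3pt]
\bigcup_e(\fg\ot J/\fm^eJ)^*\big/\mathbf{G}(R/\fm^e)&\hbox{if }J\subseteq\fm.
\end{array}\right.$$
\end{enumerate}
\end{theorem}
\proof (1) follows from Theorem \ref{noetherian}, since all quotients of $\cL$ have zero centre.

(2) Fix $J$. The ideals $I$ with saturation $J$ are those satisfying $\fa J\subseteq I\subseteq J$ for some $\fa$ of finite codimension. If $\fp$ is a primitive ideal of $U(J\cL/\fa J\cL)$, its core meets $J\cL/\fa J\cL$ in $I\cL/\fa J\cL$ for a unique such $I$, by Lemma \ref{ideals}. The orbit of $\fp$ then descends to a datum $(I\cL,\cO)$. This identifies the data belonging to $J$ with $\bigcup_\fa X(J,\fa)$.

It suffices to consider $\fa=\fm_1^{e_1}\cdots\fm_n^{e_n}$, with the $\fm_i$ distinct. By the Chinese Remainder Theorem,
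$$J\cL/\fa J\cL=\bigoplus_iJ\cL/\fm_i^{e_i}J\cL.$$
The action of $\cL$ factors through $\bigoplus_i\cL/\fm_i^{e_i}\cL$, so the group acting is the product of the groups for the summands. For finite-dimensional $\fn_1$ and $\fn_2$, the primitive ideals of $U(\fn_1\oplus\fn_2)$ are exactly the ideals $\fp_1\ot U(\fn_2)+U(\fn_1)\ot\fp_2$ with $\fp_1,\fp_2$ primitive; this follows from (A) and \cite[\S\S1.3, 1.5]{Lo}. Hence $X(J,\fa)=\prod_iX(J,\fm_i^{e_i})$, and Theorem \ref{classification} gives the result.

(3) Here $\fn=J\cL/\fm^eJ\cL\simeq\fg\ot J/\fm^eJ$, and the group acting is the image of $\mathbf{G}(R/\fm^e)$. If $J\not\subseteq\fm$, then $\fn=\cL/\fm^e\cL$. Every ideal of $U(\fn)$ is then $\cL$-stable, so the orbits are points. If $J\subseteq\fm$, then $\fn$ is nilpotent and the group contains $\exp(\ad\fn)$. The Dixmier map is an $\Aut(\fn)$-equivariant bijection $\fn^*/\exp(\ad\fn)\to\Prim U(\fn)$ \cite[Ch.~6]{Di}, which gives the second formula.\qed

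The parameter set thus depends only on $\fg$ and $R$. By (\ref{pbw}), the ideal attached to $(J,\chi)$ has finite codimension exactly when $J=R$ and every $\chi(\fm)$ has finite codimension. The finite-dimensional simple modules of the perfect Lie algebra $\cL/\fm^e\cL$ factor through $\cL/\fm\cL\simeq\fg$. The finite-dimensional simple $\cL$-modules therefore correspond to finitely supported choices of a simple module for each fibre $\cL/\fm\cL$. For Galois $S/R$, this is the classification of \cite{LP}, where such choices are written as Galois-invariant functions on $\Max(S)$.

There is also an analogue for $U(\cL)$ of the description of maximal ideals.

\begin{corollary}
Let $k$ be uncountable. Every maximal ideal $P$ of $U(\cL)$ is the pullback of a maximal ideal of $U(\cL/I\cL)\simeq U(\fg\ot R/I)$, for some ideal $I\subseteq R$ of finite codimension.
\end{corollary}
\proof Since $P$ is primitive, $P=P(I\cL,\cO)$ for some datum. Let $J$ be the saturation of $I$, and let $\fp\in\cO$. By the Artin--Rees lemma, the ideal $\fb=I+\Ann_R(J/I)^e$ satisfies $\fb\cap J=I$ for large $e$. Then $J\cL/I\cL$ embeds as an ideal in $\cL/\fb\cL$, and $\core(\fp)U(\cL/\fb\cL)$ is a proper ideal by (\ref{pbw}). Its preimage contains $P$ and $\fb\cL$, so $\fb\cL\subseteq P$ by maximality. Hence $I=\fb$ has finite codimension.\qed

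\subsection{Loop, Margaux, and twisted current algebras}

Let $k$ be uncountable. If $R$ is a one-dimensional domain, its only saturated ideals are $0$ and $R$. Theorem \ref{forms} then takes the following form, which covers all twisted and untwisted loop algebras.

\begin{corollary}
Let $\cL$ be a twisted form over a one-dimensional domain $R$. The algebra $U(\cL)$ is primitive. Its nonzero primitive ideals correspond to the finitely supported functions $\fm\mapsto\chi(\fm)\in\bigcup_e\Prim U(\fg\ot R/\fm^e)$. In particular, a simple $\cL$-module is either faithful over $U(\cL)$ or factors through a finite-dimensional quotient of $\cL$.\qed
\end{corollary}

Intermediate cases appear in two variables. Let $R=k[t_1^{\pm2},t_2^{\pm2}]$, and let $\cL$ be a form of $\mathfrak{sl}_2\ot R$, such as a multiloop algebra or the Margaux algebra of \cite{GP,LP}. As $R$ is factorial of dimension two, its saturated ideals are its principal ideals. If $f$ is a nonzero nonunit, a primitive ideal with $J=(f)$ is specified by finitely many points $\fm$. A point off the curve $f=0$ carries a primitive ideal of some $U(\mathfrak{sl}_2\ot R/\fm^e)$. A point on the curve carries a coadjoint orbit of some $\mathbf{PGL}_2(R/\fm^e)$, since multiplication by $f$ identifies $R/\fm^e$ with $J/\fm^eJ$.

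Finally, let $\fg$ be any finite-dimensional Lie algebra, and let $S$ be a finitely generated commutative $k$-algebra. Suppose that a finite group $\Gamma$ acts on $S$, and acts on $\fg\ot S$ by semilinear Lie algebra automorphisms. By Noether's theorem, the twisted current algebra $\cL=(\fg\ot S)^\Gamma$ is a finite module over the finitely generated algebra $R=S^\Gamma$. Theorem \ref{classification} therefore describes its primitive ideals, with no hypothesis on the stabilizers.

The stabilizers do affect the chain condition. If $\fg$ is simple and $\Gamma$ acts freely outside finitely many points, then $\cL$ is a twisted form away from their images in $\Max(R)$. For each $R$-ideal $Z$, the module $Z/[\cL,Z]$ is supported at those images, so it is finite-dimensional. By Theorem \ref{noetherian}, $U(\cL)$ has Noetherian spectrum. The Onsager algebra is an example. On the other hand, let $\Gamma$ have order two, acting on $S=k[x,y]$ by $y\mapsto-y$ and on $\mathfrak{sl}_2$ by a nontrivial involution. Setting $y=0$ maps $\cL$ onto an infinite-dimensional abelian Lie algebra, so $U(\cL)$ has an infinite ascending chain of prime ideals.

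\end{document}
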